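\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{remark}[claim]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textsl{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Tunneling resonances of a leaky wire with point interactions:
exact count, critical distance, and sharp widths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We study a Schr\"odinger operator in $L^2(\R^d)$, $d=2,3$, with
an attractive $\delta$ interaction of strength $\alpha$ on a hyperplane
and finitely many point interactions. For one point at a distance $a$
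from the hyperplane we find the number of tunneling resonances for all
parameter values. If $d=2$ and the point-interaction eigenvalue
$-\varsigma^2$ is embedded, there is exactly one resonance above a
critical distance and none otherwise. For large $a$ it is shifted by a
multiple of $a^{-1/2}\e^{-2\varsigma a}$, while its width is a multiple
of $\e^{-\alpha a}$. For any number of points in the plane we resolve
the splitting of degenerate eigenvalues, prove an exponential decay law
uniformly in time, and derive a Weyl law for the resonances.}
\end{quote}

\section{Introduction}

This paper deals with resonances of the operator in $L^2(\R^d)$,
$d=2,3$, given formally by
\begin{equation}\label{formal}
 -\Delta-\alpha\delta(x-\Sigma)+\sum_{j=1}^n\tilde\beta_j\delta(x-y^{(j)})\,,
\end{equation}
where $\alpha>0$, $\Sigma$ is a hyperplane, and the points $y^{(j)}$ lie
outside it. Exner and Kondej \cite{EK} proposed it as a solvable model
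of a leaky quantum wire coupled to quantum dots. Their main result,
\cite[Thm.~4.2]{EK}, concerns a single point in the plane whose
eigenvalue $\epsilon_\beta=-\varsigma^2$ belongs to
$(-\frac14\alpha^2,0)$. If its distance $a$ from $\Sigma$ is large
enough, the resolvent has a second-sheet pole $\mu+i\nu$ with
$\mu=\epsilon_\beta+\OO(\e^{-\varsigma a})$ and
$\nu=\OO(\e^{-\varsigma a})$.

Exner, Ichinose, and Kondej \cite{EIK} extended these bounds to several
points with simple eigenvalues. Assuming that no embedded eigenvalue
survives, they also proved a pole approximation to the decay law for
each fixed time. Kondej and \'Slipko \cite{KS} treated a soft waveguide
with a distant Kato-class trap, a setting which neither contains ours
nor is contained in it. For a simple eigenvalue they bounded the
displacement of the pole and expressed the leading imaginary part by
Fermi's golden rule. Distant perturbations of hard-wall guides are
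studied in \cite{BEG,BG}. All these results are perturbative. A complete
description of resonances is known in a different situation, that of a
point interaction in a Dirichlet or Neumann half-space \cite{NR}.

Our first aim is to remove the assumption that $a$ is large. For one
point we count the poles on the whole second sheet for all $\alpha$,
$\beta$, and $a$. It turns out that the resonance of \cite{EK} is unique
and exists precisely when $a$ exceeds a critical distance, at which it
enters the sheet through the positive real axis. In particular, it is
absent from this sheet for small $a$, contrary to what
\cite[Rem.~4.3]{EK} suggests. Our second aim is to replace the bounds by
exact leading terms. Neither has the exponent $\varsigma$: the shift is
of order $a^{-1/2}\e^{-2\varsigma a}$, and the width is of order
$\e^{-\alpha a}$, with an exponent independent of the eigenvalue.

In Sec.~2 we continue the resolvent to the whole second sheet. Sec.~3
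contains the results for one point, including the threshold case
$\epsilon_\beta=-\frac14\alpha^2$. In Sec.~4 we pass to $n$ points. We
find the asymptotics for a distant cluster with eigenvalues of arbitrary
multiplicity, and prove the exponential decay law uniformly in time,
which answers the question left open in \cite[Sec.~4.4]{EK}. We also
show that there are infinitely many resonances unless all the points lie
on one normal to $\Sigma$. Sec.~5 is devoted to $d=3$, where we treat
one point in full and clusters for simple eigenvalues only. We do not
study further sheets of the Riemann surface.

\section{The Hamiltonian for $d=2$}

\subsection{Definition and resolvent}

Let $\Sigma=\{x_2=0\}$ and $\beta\in\R^n$. The self-adjoint operator
$H_{\alpha,\beta}$ acts as $-\Delta$ away from $\Sigma$ and the points.
Functions of its domain are continuous at $\Sigma$ and satisfy
\[
 \partial_2f(x_1,0+)-\partial_2f(x_1,0-)=-\alpha f(x_1,0)\,,\quad
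 f(x)=\Xi_j\Big(\beta_j-\frac{\ln|x-y^{(j)}|}{2\pi}\Big)+o(1)
\]
with some $\Xi_j\in\C$ as $x\to y^{(j)}$ -- cf.~\cite[Sec.~2.1]{EK}. By
$H_\beta$ we denote the operator with the point interactions alone
\cite{AGHH}. Throughout, $\gamma$ is Euler's constant and
\[
 h:=\tfrac12\alpha\,,\qquad z=-\kappa^2=k^2-h^2\,,\qquad \re\kappa>0\,.
\]
The physical sheet corresponds to $\im k>0$.

The free Green function is $G_z(x-x')=\frac1{2\pi}K_0(\kappa|x-x'|)$.
With the line interaction alone, separation of variables gives
$G^\alpha_z=G_z+\Phi_z$, where
\begin{equation}\label{Phi}
 \Phi_z(x,x')=\frac h{4\pi}\int_\R
 \frac{\e^{ipl-\omega L}}{\omega(\omega-h)}\,\D p\,,\qquad
 \omega:=\sqrt{p^2+\kappa^2}\,,
\end{equation}
with $l=x_1-x_1'$ and $L=|x_2|+|x_2'|$. Introduce the $n\times n$
matrices
\begin{gather*}
 \Gamma_{jj}(z)=\beta_j+\frac1{2\pi}\Big(\ln\frac\kappa2+\gamma\Big)\,,\qquad
 \Gamma_{ij}(z)=-G_z(y^{(i)}-y^{(j)})\quad(i\ne j)\,,\\
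 \Phi(z)=[\Phi_z(y^{(i)},y^{(j)})]\,,\qquad D(z)=\Gamma(z)-\Phi(z)\,.
\end{gather*}
By Krein's formula \cite[Prop.~2.3]{EK}, the resolvent of
$H_{\alpha,\beta}$ has for $\im z>0$ the kernel
\begin{equation}\label{Krein}
 G^\alpha_z(x,x')+\sum_{i,j=1}^n
 G^\alpha_z(x,y^{(i)})\,[D(z)^{-1}]_{ij}\,G^\alpha_z(y^{(j)},x')\,.
\end{equation}
For $n=1$ the formula (\ref{Phi}) agrees with \cite[Sec.~3.1]{EK}. Some
prefactors in Secs.~4 and 5 of the preprint version of that paper differ
from those obtained by separation of variables, so we compute all
constants anew.

\subsection{The second sheet}

The following representation isolates the mode guided by the line. It is
a stationary counterpart of the known propagator of a $\delta$ well
\cite{GS}.

\begin{lemma}\label{images}
On the physical sheet we have
\begin{equation}\label{Phi2}
 \Phi_z(x,x')=-\frac h{2\pi}\int_0^\infty\e^{-hs}
 K_0\big(\kappa\sqrt{l^2+(L-s)^2}\big)\,\D s
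 +\frac{ih}{2k}\,\e^{-hL+ik|l|}\,.
\end{equation}
\end{lemma}
\begin{proof}
Splitting the integral at $s=L$ and using $\omega^2-h^2=p^2-k^2$, we find
\[
 \frac{h\,\e^{-\omega L}}{2\omega(\omega-h)}
 =-h\int_0^\infty\e^{-hs}\,\frac{\e^{-\omega|L-s|}}{2\omega}\,\D s
 +\frac{h\,\e^{-hL}}{p^2-k^2}\,.
\]
It remains to take the inverse Fourier transform in $p$.
\end{proof}

We will often use the bound
\begin{equation}\label{K0}
 |K_0(\zeta)|\le\Big(\frac{\pi}{2|\zeta|}\Big)^{1/2}\e^{-\re\zeta}
 \quad\text{for}\quad\re\zeta\ge0\,,
\end{equation}
which follows from $K_0(\zeta)=(2\zeta)^{-1/2}\e^{-\zeta}
\int_0^\infty\e^{-t}t^{-1/2}(1+t/2\zeta)^{-1/2}\D t$. It shows that
(\ref{Phi2}) continues $G^\alpha_z$ and $D$ through $0<|k|<h$ to the
whole half-plane $\im k<0$, which we call the \emph{second sheet}. The
functions $G_z^\alpha(\cdot,y^{(j)})$ are linearly independent because of
their singularities. Hence the poles of (\ref{Krein}) on this sheet are
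exactly the zeros of $\det D$, and we count them with the multiplicity of
these zeros.

The map $k\mapsto-\bar k$ conjugates the entries of $D$, so the poles are
symmetric about the imaginary axis. Those on the axis are
\emph{antibound states}. Those in the quadrant
\[
 Q:=\{k:\ \re k>0,\ \im k<0\}
\]
are called \emph{resonances}. In the variable $z$ this quadrant is the
entire lower half-plane reached through $(-h^2,0)$, the largest possible
choice of the region $\Omega_-$ in \cite{EK}.

\section{Resonances for one point interaction}

\subsection{The number of poles}

Let $y=(0,a)$ with $a>0$, and put $L=2a$. The only eigenvalue of
$H_\beta$ is $\epsilon_\beta=-\varsigma^2$, where
$\varsigma=2\e^{-2\pi\beta-\gamma}$. By Lemma~\ref{images} we have
$2\pi D=W(k)-\ln\varsigma$ with
\begin{equation}\label{W}
 W(k):=\ln\kappa+h\int_0^\infty\e^{-hs}K_0(\kappa|L-s|)\,\D s
 -\frac{i\pi h}{k}\,\e^{-hL}\,.
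\end{equation}
This function extends continuously from the second sheet to
$\R\setminus\{0\}$, since the logarithms cancel at $\kappa=0$. Moreover,
\begin{equation}\label{Wends}
 W=\ln\kappa+o(1)\quad(|k|\to\infty)\,,\qquad
 W=-\frac{i\pi h}k\,\e^{-hL}+\OO(1)\quad(k\to0)\,.
\end{equation}
On the negative imaginary axis $W$ is real, exceeds $\ln h$, and tends to
$+\infty$ at both ends. Thus
\[
 \varsigma_+(a):=\exp\min_{\tau>0}W(-i\tau)>h\,.
\]
The behavior of $W$ on the other side of $Q$ is described by the next
lemma, proved in the appendix.

\begin{lemma}\label{cross}
(i) There is a $k_*>h$ such that $\im W(k)<0$ for $0<k<k_*$ and
$\im W(k)>0$ for $k>k_*$.\\
(ii) The function $\varsigma_-(a):=\exp W(k_*)$ is of class $C^1$, and
\[
 \lim_{a\to0}\varsigma_-(a)=2^{2/3}\alpha\,,\qquad
 \lim_{a\to\infty}a\,\varsigma_-(a)=\e^{-\gamma}\,.
\]
(iii) We have $\varsigma_-'(a)<0$ whenever $\varsigma_-(a)\le h$.
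\end{lemma}

\begin{theorem}\label{count}
Let $\alpha>0$, $a>0$, and $\beta\in\R$. Then
$\varsigma_-(a)<\varsigma_+(a)$, and\\
(i) if $\varsigma\le\varsigma_-(a)$, there is no pole on the second sheet;\\
(ii) if $\varsigma_-(a)<\varsigma<\varsigma_+(a)$, there is exactly one
resonance, it is simple, and there is no antibound state;\\
(iii) if $\varsigma\ge\varsigma_+(a)$, there is no resonance and there are
two antibound states, counting multiplicity.
\end{theorem}
\begin{proof}
Suppose first that $\varsigma\ne\varsigma_-$. With $R$ large and $r$
small, follow $W-\ln\varsigma$ along the arc from $-iR$ to $R$, then
along the real axis to $r$, and finally along the arc to $-ir$. The
initial and final values are positive. On the first arc the real part is
positive by (\ref{Wends}). On the segment, by Lemma~\ref{cross}, the
value passes from the upper to the lower half-plane exactly once, at the
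point $\ln(\varsigma_-/\varsigma)$. On the last arc the argument grows by
$\frac\pi2+o(1)$. The total change of the argument is therefore $0$ if
$\varsigma<\varsigma_-$, and $2\pi$ if $\varsigma>\varsigma_-$.

The mirror image of the path closes the contour and contributes the same
amount. Hence there is no zero on the second sheet if
$\varsigma<\varsigma_-$, and there are exactly two if
$\varsigma>\varsigma_-$. Since $W$ is an open map, it omits the value
$\ln\varsigma_-$ as well. This proves (i), and also
$\varsigma_+>\varsigma_-$, because $\ln\varsigma_+$ is a value of $W$.

If $\varsigma\ge\varsigma_+$, the imaginary axis carries at least two
zeros counting multiplicity, so there are no others. If
$\varsigma_-<\varsigma<\varsigma_+$, it carries none, so the two zeros
form a pair $k,-\bar k$ with $k\in Q$.
\end{proof}

\subsection{The critical distance and the width}

We now turn to the embedded case and state our main result.

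\begin{theorem}\label{main}
Assume $-\frac14\alpha^2\le\epsilon_\beta<0$, and let $a_*$ be the
solution of $\varsigma_-(a)=\varsigma$, which exists and is unique. For
$0<a\le a_*$ there is no pole on the second sheet. For every $a>a_*$
there is exactly one resonance $z(a)=\mu(a)+i\nu(a)$, and it is simple.
As $a\downarrow a_*$ it tends to a point of $(0,\infty)$. If
$\epsilon_\beta>-\frac14\alpha^2$, then as $a\to\infty$,
\begin{equation}\label{sharp}
\begin{split}
 \mu(a)&=\epsilon_\beta+\frac{\sqrt\pi\,\alpha\,\varsigma^{3/2}}{\alpha-2\varsigma}\,
 \frac{\e^{-2\varsigma a}}{\sqrt a}\,(1+o(1))\,,\\
 \nu(a)&=-\frac{\pi\alpha\varsigma^2}{\sqrt{\frac14\alpha^2-\varsigma^2}}\,
 \e^{-\alpha a}\,(1+o(1))\,,
\end{split}
\end{equation}
while for $\epsilon_\beta=-\frac14\alpha^2$ we have
\begin{equation}\label{thresh}
 z(a)=-\tfrac14\alpha^2+\tfrac14\alpha^2(2\pi)^{2/3}\,\e^{-i\pi/3}\,
 \e^{-2\alpha a/3}\,(1+o(1))\,.
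\end{equation}
\end{theorem}
\begin{proof}
We have $\varsigma\le h$. By Lemma~\ref{cross} the function $\varsigma_-$
starts above $h$, tends to zero, and can cross the level $\varsigma$ only
downwards. It therefore crosses it once, and $\varsigma_-(a)<\varsigma$
holds if and only if $a>a_*$. Since $\varsigma<\varsigma_+$, the count
follows from Theorem~\ref{count}.

The function $W$ is jointly continuous in $(k,a)$, and (\ref{Wends})
holds locally uniformly in $a$. Thus as $a\downarrow a_*$ the zero stays
away from $0$ and $\infty$, and each of its limit points solves
$W=\ln\varsigma$ for $a=a_*$. By Theorem~\ref{count}(i) such a point is
real, so it equals $k_*$, and $z(a)\to k_*^2-h^2>0$.

The formulae (\ref{sharp}) are the case $n=1$ of Theorem~\ref{cluster}
below, whose proof is independent of this section; there $m_1=0$ and
$|f_1|^2\equiv4\pi\varsigma^2$. Finally, let $\varsigma=h$ and put
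$k=h\e^{-hL/3}\zeta$. Then $\kappa\to h$, and by (\ref{K0}) the integral
in (\ref{W}) is $\OO(\e^{-3hL/4})$. Consequently,
\[
 \e^{2hL/3}(W-\ln h)\to-\tfrac12\zeta^2-\frac{i\pi}\zeta
\]
locally uniformly in $\zeta\ne0$. The limit vanishes at
$\zeta=(2\pi)^{1/3}\e^{-i\pi/6}$, and Hurwitz's theorem gives
(\ref{thresh}).
\end{proof}

\begin{remark}
{\rm By Lemma~\ref{cross}(ii) we have $a_*\sim\e^{-\gamma}/\varsigma$ as
$\varsigma\to0$ with $\alpha$ fixed. The argument of
\cite[Rem.~4.3]{EK} bounds $\im z(a)$ uniformly in $a$. Such a bound does
not prevent the pole from reaching the cut $(0,\infty)$, and this is how
it leaves the sheet.}
\end{remark}

\section{Finitely many point interactions}

\subsection{A distant cluster}\label{s:cluster}

Let $y^{(j)}=(l_j,a+b_j)$ with $l_j\in\R$ and $b_j\ge0$ fixed, and let
$a\to\infty$. Consider an eigenvalue $\epsilon=-\varsigma^2\in(-h^2,0)$
of $H_\beta$ of multiplicity $r$, and put $k_0=\sqrt{h^2-\varsigma^2}$.
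By \cite[Sec.~II.4]{AGHH} its eigenfunctions are
\[
 \psi_v=\sum_jv_jG_\epsilon(\cdot-y^{(j)})\,,\qquad
 v\in E:=\ker\Gamma(\epsilon)\,.
\]
The resolvent identity gives
$(\psi_u,\psi_v)=-(u,\Gamma'(\epsilon)v)$ for all $u,v\in\C^n$; in
particular, $\Gamma'(\epsilon)<0$. Define the real-analytic function
\[
 f_v(p):=\sum_jv_j\,\e^{-ipl_j-\omega b_j}\,,\qquad
 \omega=\sqrt{p^2+\varsigma^2}\,.
\]
For $x_2<a$ the Fourier transform of $\psi_v$ in $x_1$ equals
$f_v(p)\e^{-\omega(a-x_2)}/2\omega$. As $\psi_v$ is real-analytic away
from the points, $f_v\equiv0$ implies $v=0$.

The subspaces $E_m=\{v\in E: f_v=\OO(p^m)\}$ thus decrease to $\{0\}$,
losing at most one dimension at each step. Choosing a unit vector
orthogonal to $E_{m+1}$ in $E_m$ at each such step, we get a basis
$v^{(1)},\dots,v^{(r)}$ of $E$ such that the $\psi_{v^{(j)}}$ are
orthonormal and
\[
 f_j(p):=f_{v^{(j)}}(p)=q_jp^{m_j}+\OO(p^{m_j+1})\,,\quad q_j\ne0\,,\quad
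 0\le m_1<\dots<m_r\,.
\]
Let $N$ be the positive definite matrix with
$N_{ij}=\int_\R x^{m_i+m_j}\e^{-x^2}\D x$. Denote by $\Delta_j$ its
leading principal minors, with $\Delta_0=1$, and put
\[
 c_j:=\frac{h\,|q_j|^2\varsigma^{m_j-1/2}}{4\pi(h-\varsigma)}\,
 \frac{\Delta_j}{\Delta_{j-1}}>0\,,\qquad
 g_j:=\frac h{4k_0}\big(|f_j(k_0)|^2+|f_j(-k_0)|^2\big)\,.
\]
The second quantity is a golden-rule coefficient, analogous to the one
found in \cite{KS}.

\begin{theorem}\label{cluster}
There is a disc $U$ centered at $\epsilon$ in which, for all large $a$,
the continuation of $\det D$ from the upper half-plane has exactly $r$
zeros $z_j=\mu_j+i\nu_j$. They are simple, $\nu_j\le0$, and
\[
 \mu_j=\epsilon+(c_j+o(1))\,a^{-m_j-1/2}\e^{-2\varsigma a}\,,\qquad
 \nu_j=-(g_j+o(1))\,\e^{-\alpha a}\,.
\]
All the $g_j$ are positive unless $\alpha$ belongs to a discrete subset
of $(2\varsigma,\infty)$.
\end{theorem}
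\begin{proof}
\emph{1st step:} Take $U$ so small that $\re\kappa$ stays away from $0$
and $h$ on $\overline U$. Insert (\ref{K0}) into (\ref{Phi2}), use
$hs+\re\kappa\,|L-s|\ge L\,\re\kappa+(h-\re\kappa)s$, and split the
integral at $s=L/2$. This gives
\begin{equation}\label{Phibound}
 \|\Phi(z)\|\le Ca^{-1/2}\e^{-2a\re\kappa}\,,\qquad z\in\overline U\,.
\end{equation}
Since $\Gamma(\epsilon)$ is Hermitian and $\Gamma'(\epsilon)<0$, the
function $\det\Gamma$ has a zero of order $r$ at $\epsilon$. We may
assume it has no other in $\overline U$. By Rouch\'e's theorem, $\det D$
then has exactly $r$ zeros in $U$ for large $a$.

Put $\delta:=a^{-1/2}\e^{-2\varsigma a}$. By (\ref{Phibound}) and
Cauchy's estimate we have $\Phi=\OO(\delta)$ and $\Phi'=\OO(a\delta)$ for
$|z-\epsilon|\le1/2a$. Furthermore, (\ref{Phi2}) yields
\begin{equation}\label{AB}
 D=A-i\e^{-\alpha a}B\,,\qquad
 B_{ij}(z)=\frac h{2k}\,\e^{-h(b_i+b_j)}\cos k(l_i-l_j)\,.
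\end{equation}
Here $A$ is holomorphic in $U$ and tends to $\Gamma$ uniformly. For real
$z$ both matrices are real symmetric and $B\ge0$. Since
$\omega(\pm k_0)=h$, we also have $(v^{(j)},B(\epsilon)v^{(j)})=g_j$.

\emph{2nd step:} Let $V$ be the matrix with the columns $v^{(j)}$, so
that $\Gamma(\epsilon)V=0$ and $-V^*\Gamma'(\epsilon)V=I$. For
$z-\epsilon=\OO(\delta)$ write $D$ in block form with respect to
$E\oplus E^\perp$. The off-diagonal blocks are $\OO(\delta)$, and the
block in $E^\perp$ has a bounded inverse. The Schur complement, in the
basis $v^{(j)}$, is therefore
\begin{equation}\label{S}
 S(z)=\epsilon+T-z+\OO(\eta)\,,\quad T:=V^*A(\epsilon)V\,,\quad
 \eta:=a\delta^2+\e^{-\alpha a}\,.
\end{equation}
The determinants of $D$ and $S$ have the same zeros with the same
multiplicities. Null vectors of $D$ have the form $Vx+\OO(\delta\|x\|)$
with $Sx=0$, and
\begin{equation}\label{Dinv}
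 D^{-1}=(V+\OO(\delta))\,S^{-1}\,(V^*+\OO(\delta))+\OO(1)\,.
\end{equation}

\emph{3rd step:} Taking the boundary value in (\ref{Phi}) we get
\[
 T_{ij}=\frac h{4\pi}\,\mathcal P\!\int_\R
 \frac{\overline{f_i(p)}f_j(p)\,\e^{-2a\omega}}{\omega(h-\omega)}\,\D p\,.
\]
The part $|p|\ge k_0/2$ contributes $\OO(a\e^{-2a\omega(k_0/2)})$, which
is exponentially smaller than $\delta$. In the rest we substitute
$p=(\varsigma/a)^{1/2}x$ and use dominated convergence. The result is
$T=\Lambda^*N_a\Lambda$, where $N_a\to N$ and $\Lambda$ is diagonal with
the entries
\[
 \lambda_j=q_j\Big(\frac\varsigma a\Big)^{m_j/2}
 \Big(\frac{h\,\delta}{4\pi\varsigma^{1/2}(h-\varsigma)}\Big)^{1/2}.
\]
Factorize $N_a=X_a\,\mathrm{diag}(n_j)X_a^*$ with $X_a$ lower triangular
with unit diagonal. Then $X_a$ is bounded and
$n_j\to\Delta_j/\Delta_{j-1}$. Since $\lambda_{j+1}/\lambda_j\to0$,
\[
 T=X\,\mathrm{diag}(\theta_j)X^*,\qquad
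 X:=\Lambda^*X_a(\Lambda^*)^{-1}\to I\,,\qquad
 \theta_j:=|\lambda_j|^2n_j\,.
\]
By the minimax principle the eigenvalues $t_1>\dots>t_r$ of $T$ satisfy
$t_j\sim\theta_j\sim c_ja^{-m_j}\delta$. Let $x^{(j)}$ be the normalized
eigenvectors. The identities
$(x^{(j)},T^{\pm1}x^{(j)})=t_j^{\pm1}$ give
\[
 |(X^*x^{(j)})_i|^2\le t_j/\theta_i\,,\qquad
 |(X^{-1}x^{(j)})_i|^2\le\theta_i/t_j\,.
\]
The first bound tends to zero for $i<j$ and the second for $i>j$. Hence,
with a suitable phase, $x^{(j)}$ tends to the $j$-th coordinate vector.

Put $\rho:=a^{-m_r-1}\delta$. It is much smaller than the gaps between
the $t_j$, while $\eta/\rho$ is exponentially small because
$\alpha>2\varsigma$. On the circle
$\mathcal C_j=\{|z-\epsilon-t_j|=\rho\}$ we have
$\|(\epsilon+T-z)^{-1}\|=1/\rho$. Switching on the error term in
(\ref{S}) continuously therefore creates no zero on $\mathcal C_j$, and
$\det S$ has exactly one zero $z_j$ inside. By the first step these are
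all the zeros in $U$. A unit null vector $x$ of $S(z_j)$ obeys
$(\epsilon+T-z_j)x=\OO(\eta)$. As $T$ is Hermitian, this implies
\begin{equation}\label{zj}
 z_j=\epsilon+t_j+\OO(\eta)
\end{equation}
and, up to a phase, $x=x^{(j)}+\OO(\eta/\rho)$. This proves the formula
for $\mu_j$. It also shows that $D(z_j)$ has a null vector
$u\to v^{(j)}$.

\emph{4th step:} Take the imaginary part of $(u,D(z_j)u)=0$ and expand
$A$ and $B$ around the real point $\mu_j$. By (\ref{AB}) we get
\[
 \nu_j\big[(u,A'(\mu_j)u)+\OO(|\nu_j|+\e^{-\alpha a})\big]
 =\e^{-\alpha a}(u,B(\mu_j)u)\,.
\]
The bracket tends to $-1$, while $(u,B(\mu_j)u)$ is non-negative and
tends to $g_j$. This proves the claims about $\nu_j$. Finally, $f_j$ is
a nonzero analytic function independent of $\alpha$, so $f_j(k_0)$
vanishes for a discrete set of $\alpha$ only.
\end{proof}

In the exceptional case $g_j=0$ the theorem gives only
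$\nu_j=o(\e^{-\alpha a})$, and we do not determine the true order.

\subsection{Decay of the dot states}

We keep the above geometry. Let $P$ be the spectral projection of
$H_\beta$ onto $(-h^2,0)$, and let $z_j$ now run through the zeros which
Theorem~\ref{cluster} associates with all the eigenvalues in this
interval. The convergence for fixed $t$ proved in \cite{EIK} does not
reach times comparable with the lifetimes $|2\nu_j|^{-1}$. The next
result covers all times. Its proof follows the usual scheme of the pole
approximation -- cf.~\cite{De,Hu}.

\begin{theorem}\label{decay}
There are $C,c>0$ such that for all large $a$ the range of $P$ has an
orthonormal basis $\{\psi_j^a\}$ of eigenfunctions of $H_\beta$ with
\[
 \sup_{t\ge0}\Big\|P\e^{-itH_{\alpha,\beta}}P
 -\sum_j\e^{-iz_jt}(\psi^a_j,\cdot)\,\psi^a_j\Big\|\le C\e^{-ca}\,.
\]
Moreover, $\|\psi_j^a-\psi_{v^{(j)}}\|\to0$ as $a\to\infty$.
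\end{theorem}
\begin{proof}
We write $\varepsilon$ for any quantity which is $\OO(\e^{-ca})$ with some
$c>0$. Fix an eigenvalue $\epsilon$ and put $\psi_j^a:=\psi_{Vx^{(j)}}$,
in the notation of the previous proof. Let
$F_j(z):=(\psi_j^a,(H_{\alpha,\beta}-z)^{-1}\psi_j^a)$ for $\im z>0$.

Shrink $U$ so that $\re\kappa\ge\varsigma/2$ and $|\im k|\le\varsigma/4$
in it. By (\ref{Phi2}) and (\ref{K0}),
\[
 |\Phi_z(x,x')|\le C\,\e^{-\varsigma(|x_2|+|x_2'|)/2}\,
 \e^{\varsigma|x_1-x_1'|/4}\,,\qquad z\in U\,.
\]
The function $\psi_j^a(x)\,\e^{3\varsigma|x-(0,a)|/4}$ is bounded in
$L^1$ uniformly in $a$. Hence $\Phi_z$ contributes holomorphic terms of
size $\varepsilon$ to the integrals of $G_z^\alpha$ against $\psi_j^a$
which arise from (\ref{Krein}). For the free part the resolvent identity
gives
\[
 \big[((-\Delta-z)^{-1}\psi_v)(y^{(i)})\big]_{i=1}^n
 =\frac{\Gamma(\epsilon)-\Gamma(z)}{z-\epsilon}\,v
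 =-\Gamma'(\epsilon)v+\OO(|z-\epsilon|)\,.
\]
Thus $F_j$ continues meromorphically to $U$. Using (\ref{S}),
(\ref{Dinv}), and $-V^*\Gamma'(\epsilon)V=I$, we obtain
\[
 F_j(z)=\frac1{\epsilon+t_j-z}+\frac\varepsilon\rho
 \quad\text{on}\quad\mathcal C_j\,.
\]
By (\ref{zj}) the function $(z_j-z)F_j(z)$ equals $1+\varepsilon$ on
$\mathcal C_j$, and it is holomorphic inside. The maximum principle then
gives, inside $\mathcal C_j$,
\[
 F_j(z)=\frac{Z_j}{z_j-z}+\frac\varepsilon\rho\,,\qquad Z_j=1+\varepsilon\,,
\]
with a holomorphic remainder.

Let $\sigma_j$ be the spectral measure of $H_{\alpha,\beta}$ in the state
$\psi_j^a$, and put $I_j=(\mu_j-\frac12\rho,\mu_j+\frac12\rho)$. If
$\nu_j<0$, Stone's formula shows that $\sigma_j$ has on $I_j$ the density
\[
 \frac{\re Z_j}\pi\,\frac{|\nu_j|}{s^2+\nu_j^2}
 -\frac{\im Z_j}\pi\,\frac{s}{s^2+\nu_j^2}+\frac\varepsilon\rho\,,
 \qquad s=\lambda-\mu_j\,.
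\]
The Lorentzian has mass $\OO(|\nu_j|/\rho)=\varepsilon$ outside $I_j$.
The integrals $\int_0^Rs(s^2+\nu_j^2)^{-1}\sin ts\,\D s$ are bounded by an
absolute constant, by the second mean value theorem, since
$s^2/(s^2+\nu_j^2)$ is monotone. Therefore
\begin{equation}\label{FT}
 \int_{I_j}\e^{-it\lambda}\,\D\sigma_j(\lambda)=\e^{-iz_jt}+\varepsilon
 \quad\text{uniformly in}\quad t\ge0\,.
\end{equation}
If $\nu_j=0$, then $\sigma_j$ consists on $I_j$ of an atom of mass $Z_j$
at $\mu_j$ and a density $\varepsilon/\rho$, so (\ref{FT}) holds again.

Setting $t=0$ we get $\sigma_j(\R\setminus I_j)=\varepsilon$, which
settles the diagonal matrix elements. The intervals $I_j$ are disjoint,
also for different eigenvalues. Hence an off-diagonal element is at most
$\sigma_i(\R\setminus I_i)^{1/2}+\sigma_j(\R\setminus I_j)^{1/2}
=\varepsilon$.
\end{proof}

In particular, the nonzero large-time limit of the decay law noticed in
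\cite[Sec.~4.4]{EK} is exponentially small in $a$.

\subsection{Resonances at high energies}

Now let $y^{(j)}=(l_j,a_j)$ be arbitrary distinct points outside
$\Sigma$, on either side of it. Put $\ell:=\max l_j-\min l_j$. Let $C_+$
and $C_-$ be the sums of $\e^{-\alpha|a_j|}$ over the points with the
largest and the smallest $l_j$, respectively. Logarithmic sequences of
resonances are known for point interactions in $\R^3$ \cite{LL,AK}. Here
they are produced by the guided mode, and their density depends on $\ell$
alone.

\begin{theorem}\label{weyl}
Let $\alpha>0$ and $\beta\in\R^n$. If $\ell=0$, there are finitely many
resonances. If $\ell>0$, all but finitely many resonances are simple and
form a sequence
\begin{equation}\label{km}
 k_m=\frac\pi\ell\Big(m+\frac12\Big)
 -\frac i\ell\,\ln\frac{m\ln m}{h\ell\sqrt{C_+C_-}}+o(1)\,,\qquad m\to\infty\,.
\end{equation}
In both cases the number of resonances with $|z|\le R$ equals
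$\frac\ell\pi\sqrt R+\OO(1)$.
\end{theorem}
\begin{proof}
First we check that zeros do not accumulate at a finite point of
$\overline Q$. By (\ref{Phi2}) the function $\det D\not\equiv0$ extends
meromorphically to a neighborhood of each such point except $k=h$. Near
that point it is a polynomial in $\ln\kappa$ with coefficients
holomorphic in $z$. It thus behaves as $Cz^p(\ln\kappa)^q$ with $C\ne0$,
and has no zeros nearby.

Let $k\in Q$ be large, $\tau:=-\im k$, and $s:=\frac1{2\pi}\ln\kappa$.
Denote by $D_0$ the value of $D$ at $-k$, that is, at the same $z$ on the
physical sheet. With $w_\pm:=(\e^{-h|a_j|\pm ikl_j})_{j=1}^n$,
Lemma~\ref{images} gives
\[
 D=D_0-\frac{ih}{2k}\big(w_+w_-^T+w_-w_+^T\big)\,.
\]
Since $\kappa^2=(ik)^2+h^2$, we have $\re\kappa\ge\tau$. By (\ref{K0})
the entries of $D_0-sI$ are therefore $\OO(\e^{-\tau|l_i-l_j|})$. The
Neumann series and the triangle inequality then yield
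\begin{equation}\label{X}
 [D_0^{-1}]_{ij}=s^{-1}\big(\delta_{ij}+\OO(|s|^{-1}\e^{-\tau|l_i-l_j|})\big)\,.
\end{equation}
Put $M_0=w_-^TD_0^{-1}w_+$ and $M_\pm=w_\pm^TD_0^{-1}w_\pm$. As $D_0$ is
symmetric and $D-D_0$ has rank at most two,
\begin{equation}\label{ratio}
 \frac{\det D}{\det D_0}=\Big(1-\frac{ih}{2k}M_0\Big)^2
 +\frac{h^2}{4k^2}\,M_+M_-\,.
\end{equation}
From (\ref{X}) we get $M_0=\OO(|s|^{-1})$ and, with some $c>0$,
\[
 M_+M_-=s^{-2}\e^{2ik\ell}\big(C_+C_-+\OO(|s|^{-1}+\e^{-c\tau})\big)\,.
\]
If $\ell=0$, then (\ref{ratio}) tends to one, so there are no large
zeros. If $\ell>0$, large zeros must have $\tau\to\infty$, and hence
\[
 \e^{2ik\ell}=-\frac{k^2\ln^2\kappa}{\pi^2h^2C_+C_-}\,(1+o(1))\,.
\]
This forces $\tau=\OO(\ln|k|)$, so $k\sim|k|$ and $\ln\kappa\sim\ln|k|$.
Taking logarithms we see that every large zero is of the form
(\ref{km}). Conversely, let $k_m^0$ be the explicit part of (\ref{km}).
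At $k=k_m^0+\zeta$ the expression (\ref{ratio}) tends to
$1-\e^{2i\ell\zeta}$ locally uniformly in $\zeta$. By Hurwitz's theorem
there is exactly one zero near $k_m^0$, and it is simple. The count
follows from $|k_m|=\pi m/\ell+\OO(1)$.
\end{proof}

\section{The three-dimensional case}

\subsection{Hamiltonian and resolvent}

Now $\Sigma$ is a plane and $y^{(j)}=(l_j,a_j)$ with $l_j\in\R^2$. The
condition at the points is
$f=\Xi_j\big((4\pi|x-y^{(j)}|)^{-1}+\beta_j\big)+o(1)$. The formula
(\ref{Krein}) remains valid with $G_z(x)=\e^{-\kappa|x|}/4\pi|x|$ and
$\Gamma_{jj}=\beta_j+\kappa/4\pi$. With $L_{ij}=|a_i|+|a_j|$, separation
of variables gives
\begin{equation}\label{Phi3}
\begin{split}
 \Phi_{ij}(z)&=\frac h{8\pi^2}\int_{\R^2}
 \frac{\e^{ip\cdot(l_i-l_j)-\omega L_{ij}}}{\omega(\omega-h)}\,\D p\\
 &=\frac h{4\pi}\int_\kappa^\infty
 \frac{J_0\big(|l_i-l_j|\sqrt{\omega^2-\kappa^2}\big)\,\e^{-\omega L_{ij}}}
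 {\omega-h}\,\D\omega\,.
\end{split}
\end{equation}
For $\im z>0$ the path in the last integral passes below $h$. The
numerator is entire, so keeping the path below $h$ continues $D$ through
$(-h^2,0)$ to the whole half-plane $\im z<0$. This half-plane corresponds
to the open first quadrant of $\kappa$, and resonances are the zeros of
$\det D$ there.

\subsection{One point interaction}

Let $n=1$ and $L=2a$. Put $c=h\e^{-hL}$ and $\varsigma=-4\pi\beta\in\R$;
the operator $H_\beta$ has the eigenvalue $-\varsigma^2$ if
$\varsigma>0$. By (\ref{Phi3}) we have $4\pi D=w(\kappa)-\varsigma$, where
\[
 w(\kappa)=\kappa+c\,\mathrm{Ei}\big(L(h-\kappa)\big)-i\pi c\,,\qquad
 w'(\kappa)=1-\frac{h\,\e^{-L\kappa}}{h-\kappa}\,,
\]
and the exponential integral is continued from the positive half-line.
For $\xi>0$,
\begin{equation}\label{mono}
 \frac{\D}{\D\xi}\,\im w(i\xi)=\re w'(i\xi)\ge1-\frac h{\sqrt{h^2+\xi^2}}>0\,.
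\end{equation}
Since $\im w(0)=-\pi c$, there is a unique $\xi_*>0$ for which
$w(i\xi_*)$ is real. In this section we denote that value by
$\varsigma_-(a)$.

\begin{theorem}
Let $\alpha>0$, $a>0$, and $\beta\in\R$. If $-4\pi\beta>\varsigma_-(a)$,
there is exactly one resonance, and it is simple. Otherwise there is
none. Moreover, $\varsigma_-(a)=h\ln(\alpha a)+\OO(1)$ as $a\to0$, and
$\varsigma_-(a)\sim1/2a$ as $a\to\infty$.
\end{theorem}
\begin{proof}
We have $\im w=-\pi c$ on $[0,h)$ and $\im w=-2\pi c$ on the upper edge
of $(h,\infty)$. Also $\im w<0$ on small upper semicircles around $h$,
and $w=\kappa+\OO(1)$ at infinity in the quadrant. Go around the boundary
of the quadrant counterclockwise, starting from $i\xi_*$. The value of
$w-\varsigma$ starts at $\varsigma_--\varsigma$ and runs in the lower
half-plane. On the large arc it passes to the upper half-plane across the
positive axis, and it stays there until it returns. The winding number is
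thus one if $\varsigma>\varsigma_-$ and zero if $\varsigma<\varsigma_-$.
The case of equality follows because $w$ is an open map.

Since $|w'|\le2$ on the imaginary axis, we have
$|\varsigma_--c\,\mathrm{Ei}(hL)|\le2\xi_*$. Integration of (\ref{mono})
gives $\xi_*-h\,\mathrm{arsinh}(\xi_*/h)\le\pi c$. Hence $\xi_*$ is
bounded, and it is $\OO(\e^{-hL/3})$ for large $L$. The asymptotics now
follow from those of $\mathrm{Ei}$.
\end{proof}

\begin{remark}
{\rm In contrast to $d=2$, the resonance always exists for small $a$.
However, $\varsigma_-$ takes positive values. For a small $\varsigma>0$
the resonance is therefore present at small and at large distances but
absent at some intermediate ones, which qualifies
\cite[Rem.~5.5]{EK}.}
\end{remark}

\subsection{A distant cluster}

Let $a_j=a+b_j$ as in Sec.~\ref{s:cluster}, and let
$\epsilon=-\varsigma^2\in(-h^2,0)$ be a simple eigenvalue of $H_\beta$
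with a normalized eigenfunction $\psi_v$. As before,
$f(p)=\sum_jv_j\e^{-ip\cdot l_j-\omega b_j}$ is a nonzero real-analytic
function, now on $\R^2$. Let $P_m$ be the first nonzero homogeneous term
of its Taylor series at the origin, $m$ being its degree.

\begin{theorem}
For all large $a$ the function $\det D$ has exactly one zero $\mu+i\nu$
in a fixed disc around $\epsilon$. It is simple, $\nu\le0$, and
\begin{align*}
 \mu&=\epsilon+\Big(\frac{h\,\varsigma^m}{8\pi^2(h-\varsigma)}
 \int_{\R^2}|P_m(x)|^2\e^{-|x|^2}\D x+o(1)\Big)\,a^{-m-1}\e^{-2\varsigma a}\,,\\
 \nu&=-\Big(\frac h{8\pi}\int_0^{2\pi}
 |f(k_0\cos\theta,k_0\sin\theta)|^2\,\D\theta+o(1)\Big)\,\e^{-\alpha a}\,.
\end{align*}
In particular, for $n=1$ we have
$\mu-\epsilon\sim\frac{\alpha\varsigma}{\alpha-2\varsigma}\,
a^{-1}\e^{-2\varsigma a}$ and $\nu\sim-\pi\alpha\varsigma\,\e^{-\alpha a}$.
\end{theorem}
\begin{proof}
For $z$ near $\epsilon$ integrate in (\ref{Phi3}) along the segment from
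$\kappa$ to $h-ih$ and then horizontally. On this path $J_0$ and
$(\omega-h)^{-1}$ are bounded, and $\re(\omega-\kappa)$ is comparable
with $|\omega-\kappa|$. Hence (\ref{Phibound}) holds with $a^{-1}$ in
place of $a^{-1/2}$. The half-residue at $\omega=h$ gives (\ref{AB}) with
\[
 B_{ij}=\tfrac h4\,\e^{-h(b_i+b_j)}J_0(k|l_i-l_j|)\,.
\]
This matrix is non-negative for real $z$, and $(v,B(\epsilon)v)$ is the
stated angular integral. The proof of Theorem~\ref{cluster} now applies
with $r=1$, $\delta=a^{-1}\e^{-2\varsigma a}$, and
\[
 T=\frac h{8\pi^2}\,\mathcal P\!\int_{\R^2}
 \frac{|f(p)|^2\e^{-2a\omega}}{\omega(h-\omega)}\,\D p\,.
\]
The substitution $p=(\varsigma/a)^{1/2}x$ gives the leading term of
$\mu-\epsilon$. For $n=1$ and $b_1=0$ we have
$|f|^2\equiv8\pi\varsigma$.
\end{proof}

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix: Proof of Lemma~\ref{cross}}

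Since $W(k;h,L)=W(k/h;1,hL)+\ln h$, we may put $h=1$. For $0<k\le1$ we
have $\im W=-\pi\e^{-L}/k<0$. For $k>1$ the boundary value of $\kappa$ is
$i\xi$ with $\xi=\sqrt{k^2-1}$. We use
$K_0(iy)=-\frac\pi2(Y_0(y)+iJ_0(y))$ and the Laplace transforms
\[
 \int_0^\infty\e^{-s}J_0(\xi s)\,\D s=\frac1k\,,\qquad
 -\frac\pi2\int_0^\infty\e^{-s}Y_0(\xi s)\,\D s=\frac1k\ln\frac{1+k}\xi\,.
\]
Splitting the integral in (\ref{W}) at $s=L$ we find
\begin{align}
 \frac2\pi\,\e^L\,\im W&=g(\xi,L):=1+\int_0^L\e^s(1-J_0(\xi s))\,\D s-\frac3k\,,
 \label{ImW}\\
 \e^L\,\re W&=\varrho(\xi)+\int_0^L\e^s\varphi(s)\,\D s\,,\label{ReW}
\end{align}
where $\varrho(\xi):=\ln\xi+\frac1k\ln\frac{1+k}\xi$ and
$\varphi(s):=\ln\xi-\frac\pi2Y_0(\xi s)$.

We need three properties of Bessel functions on $0<y\le2$:
\begin{equation}\label{Bessel}
 1-J_0(y)\ge\tfrac3{16}y^2\,,\qquad yJ_1(y)\ge\tfrac75(1-J_0(y))\,,
\end{equation}
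and $(1-J_0(y))/y^2$ is decreasing. They follow from the alternating
series in $u=y^2/4\le1$, which give
$u-\frac{u^2}4\le1-J_0\le u-\frac{u^2}4+\frac{u^3}{36}$ and
$yJ_1\ge2u-u^2+\frac{u^3}6-\frac{u^4}{72}$.

\emph{1st step: the zero of $g$.} We have $g(0,L)=-2$, and for
$0<\xi\le2/L$,
\[
 M:=\xi\,\partial_\xi g=\frac{3\xi^2}{k^3}+\int_0^L\e^s\,\xi sJ_1(\xi s)\,\D s>0\,.
\]
For $\xi\ge2/L$ restrict the integral in (\ref{ImW}) to $s\le2/\xi$, and
use (\ref{Bessel}), $\e^s\ge1+s+\frac12s^2$, and
$k\ge\frac35+\frac45\xi$. This gives
\[
 kg+3\ge\Big(\frac35+\frac{4\xi}5\Big)
 \Big(1+\frac1{2\xi}+\frac3{4\xi^2}+\frac3{5\xi^3}\Big)
 >1+\Big(0.4\,\xi+\frac{0.9}\xi\Big)+\Big(0.4\,\xi+\frac{0.93}{\xi^2}\Big).
\]
By the inequality of the means the last two brackets are at least $1.2$
and $1$, so $g>0$. Thus $g$ has exactly one zero, it is simple, and it
lies in $(0,2/L)$. This proves (i). From now on $\xi=\xi(L)$ denotes this
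zero, which is a $C^1$ function of $L$. We put $x:=\xi L<2$ and
$w(L):=\ln\varsigma_-$, the latter being given by (\ref{ReW}).

\emph{2nd step: the limits.} Comparison of derivatives shows that
\[
 I:=\int_0^L\e^ss^2\,\D s\ge\frac{L^3\e^L}{L+3}\,.
\]
From $g=0$ and (\ref{Bessel}) we get $\frac3{16}\xi^2I\le2$, and hence
\begin{equation}\label{xsmall}
 x\le\big(\tfrac{56}3\big)^{1/2}\e^{-L/2}<4.33\,\e^{-L/2}
 \quad\text{for}\quad L\ge4\,.
\end{equation}
As $L\to\infty$ we therefore have $\varphi(s)=\ln(2/s)-\gamma+o(1)$
uniformly in $s\le L$, and $\varrho\to\ln2$. Then (\ref{ReW}) gives
$w=\ln(2/L)-\gamma+o(1)$. As $L\to0$, the equation $g=0$ gives $k\to3$,
so $w\to\varrho(\sqrt8)=\frac53\ln2$. Since $L=2a$ and $\alpha=2h$, this
proves (ii).

\emph{3rd step: the derivative.} Put $m(y):=-1-\frac\pi2yY_1(y)$. Then
$\xi\partial_\xi\varphi=-m(\xi s)$ and $s\varphi'(s)=-1-m(\xi s)$.
Differentiating (\ref{ReW}) in $L$, with $\xi'/\xi=-\e^L(1-J_0(x))/M$, we
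get
\[
 w'=\varphi(L)-w+\frac{1-J_0(x)}M
 \Big(\int_0^L\e^sm\,\D s-\xi\varrho'\Big),\qquad m=m(\xi s)\,.
\]
On the other hand, integration by parts in (\ref{ReW}) gives
\[
 (\e^L-1)(\varphi(L)-w)=w-\varrho-\int_0^L\frac{\e^s-1}s\,(1+m)\,\D s\,.
\]
With $\Theta:=(\e^L-1)(1-J_0(x))/M>0$ we arrive at
\begin{equation}\label{wprime}
 (\e^L-1)\,w'=w-(\varrho+\Theta\,\xi\varrho')
 -\int_0^L\Big[\frac{\e^s-1}s\,(1+m)-\Theta\,\e^sm\Big]\D s\,.
\end{equation}
Claim (iii) says that $w\le0$ implies $w'<0$. It is thus enough to show
that $\varrho+\Theta\xi\varrho'>0$ and that the integrand is
non-negative.

\emph{4th step: the boundary term.} By (\ref{Bessel}) and the
monotonicity of $(1-J_0(y))/y^2$ we have $M\ge\frac75(1-J_0(x))I/L^2$.
Hence
\begin{equation}\label{Theta}
 \Theta\le\frac57\,(L+3)\,\frac{1-\e^{-L}}L\le\frac{15}7\,.
\end{equation}
Next, $2k\varrho=(k+1)\ln(k+1)+(k-1)\ln(k-1)$. The first term is at least
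$k+2\ln2-1$ and the second is at least $-1/\e$, so $\varrho>\frac12$.
Moreover, since $\ln(1+k)\le k$,
\[
 -\xi\varrho'=\frac{\xi^2}{k^3}\Big(\ln\frac{1+k}\xi-k\Big)
 \le\max\{0,-\xi^2\ln\xi\}\le\frac1{2\e}\,.
\]
Therefore $\varrho+\Theta\xi\varrho'>\frac12-\frac{15}{14\e}>0$.

\emph{5th step: the integrand.} We have $m(0+)=0$ and
$m'(y)=-\frac\pi2yY_0(y)$. By \cite[Table~9.5]{AS}, $Y_1$ has no zero in
$(0,2]$, and the only zero of $Y_0$ there is $y_0=0.8935\ldots$, with
$Y_1(y_0)=-0.8794\ldots$. Consequently,
\[
 -1<m(y)\le m(y_0)<\tfrac14\quad\text{for}\quad0<y\le2\,.
\]
On $(0,y_0]$ the function $\ln y-\frac\pi2Y_0(y)$ has the derivative
$-m/y<0$, so it stays below its limit $\ln2-\gamma$ at the origin.
Integrating the resulting bound on $m'$ we get
\[
 m(y)\le\frac{y^2}2\Big(\ln\frac2y+\frac12-\gamma\Big)\le\frac y\e
 \quad\text{for}\quad0<y\le y_0\,.
\]
Where $m\le0$, the integrand in (\ref{wprime}) is positive because
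$1+m>0$. Where $m>0$, we use $(\e^s-1)/s\ge\e^s(1-\e^{-L})/L$ and
(\ref{Theta}), which reduce the claim to
\[
 (L+3)\,\frac m{1+m}\le\frac75\,.
\]
For $L\le4$ this follows from $m<\frac14$. For $L\ge4$ we have $x<y_0$
and $m\le1.6\,\e^{-L/2}$ by (\ref{xsmall}). The left-hand side is then at
most $1.6\,(L+3)/(\e^{L/2}+1.6)$, which decreases for $L\ge4$ and is less
than $1.25$ at $L=4$. This proves (iii).

\end{document}
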